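\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]

\newcommand{\Si}{{\mathbb S}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\iS}{\int_{\Si^2}}
\newcommand{\dw}{\,d\omega}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Chang-Gui Inequality on the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chang and Gui proved a sharp inequality of Moser-Trudinger type on the unit sphere, with constant $2/3$, in which the center of mass of $e^{2u}$ appears explicitly. We give a short proof. The main step is to write $\nabla e^{2u}$ as the divergence of a trace-free Hessian and to apply Bochner's formula in a conformal metric. Besides integration by parts, we need only Trudinger's inequality with an unspecified constant and the linear theory of the Laplacian. The same argument gives short proofs of the uniqueness theorem of Gui and Moradifam and of the Chang-Yang conjecture on $\Si^2$.
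\end{abstract}

\section{Introduction}

Denote by $g$ the standard metric of the unit sphere $\Si^2\subset\R^3$ and by $d\omega$ its area element divided by $4\pi$. For $\alpha>0$ and $u\in H^1(\Si^2)$ put
\begin{equation}\label{F}
F_\alpha(u)=\alpha E(u)+2\iS u\dw-\log\iS e^{2u}\dw,\qquad E(u)=\iS|\nabla u|^2\dw .
\end{equation}
By Trudinger's inequality \cite{T,M} there is a constant $C$ such that
\begin{equation}\label{trudinger}
\log\iS e^{2u}\dw\le 2\iS u\dw+C\bigl(1+E(u)\bigr),\qquad\forall u\in H^1(\Si^2).
\end{equation}
Moser \cite{M} showed that $F_1$ is bounded below, and Onofri \cite{O} that $F_1\ge0$. Aubin \cite{A} found that a lower bound persists for every $\alpha>\frac12$ on the set
\[
\calM=\Bigl\{u\in H^1(\Si^2):\ \iS e^{2u}x_i\dw=0,\ i=1,2,3\Bigr\}.
\]
The Chang-Yang conjecture, which grew out of \cite{CY}, asserts that this lower bound is zero. It was established for axially symmetric functions in \cite{GW,L}, and for $\alpha\ge\frac23-\epsilon$ by Ghoussoub and Lin \cite{GL}. Gui and Moradifam \cite{GM} settled it by means of their sphere covering inequality, in the following form.

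\begin{theorem}\label{GMthm}
i) For $\frac12\le\alpha<1$, the only smooth solution of
\begin{equation}\label{meanfield}
\alpha\Delta u+e^{2u}=1\quad\hbox{on }\Si^2
\end{equation}
is $u=0$.

ii) For $\alpha\ge\frac12$, we have $F_\alpha\ge0$ on $\calM$.
\end{theorem}

Analogues on $\Si^N$, $N\ge3$, were recently obtained in \cite{GLWY,GHLWXY} from Green's representation formula.

Our subject is an inequality of Chang and Gui \cite{CG} which dispenses with the constraint $u\in\calM$. We prove it in Section 2, using none of the results above except \eqref{trudinger}. In Section 3 we recover Theorem \ref{GMthm} and the extremal functions as by-products.

\section{An Aubin-Onofri Type Inequality with Center of Mass}

Guided by the second inequality in the Szeg\"o limit theorem on the circle, Chang and Gui introduced the functional
\begin{equation}\label{I}
I_\alpha(u)=\alpha E(u)+2\iS u\dw-\frac12\log\Bigl[\Bigl(\iS e^{2u}\dw\Bigr)^2-\Bigl|\iS e^{2u}x\dw\Bigr|^2\Bigr].
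\end{equation}
The quantity in brackets is positive because $e^{2u}>0$. Clearly $I_\alpha\ge F_\alpha$, with equality on $\calM$. Their main theorem is the following.

\begin{theorem}\label{main}
For every $\alpha>0$,
\begin{equation}\label{ineq}
I_\alpha(u)\ge\Bigl(\alpha-\frac23\Bigr)\iS|\nabla u|^2\dw,\qquad\forall u\in H^1(\Si^2).
\end{equation}
Thus $I_\alpha\ge0$ if $\alpha\ge\frac23$. If $0<\alpha<\frac23$, then $\inf_{H^1(\Si^2)}I_\alpha=-\infty$.
\end{theorem}

We know of three earlier routes to \eqref{ineq}. The proof in \cite{CG} combines a concentration-compactness argument, a symmetry theorem from \cite{GM} and a uniqueness theorem for radial solutions from \cite{L}. Ghosh and Karmakar \cite{GK} showed that $I_{2/3}$ is conformally invariant. This reduces \eqref{ineq} to the case $\alpha=\frac23$ of Theorem \ref{GMthm} ii), whose proofs in \cite{GL,GM} use nodal domains, Bol's isoperimetric inequality and the axially symmetric case. Finally, the bracket in \eqref{I} is a $2\times2$ Toeplitz determinant, and \eqref{ineq} is the case $m=1$ of an earlier inequality of Berman \cite[Corollary 3]{B}. His proof uses pluripotential theory and Berndtsson's convexity theorem \cite{Be} along weak geodesics of K\"ahler metrics.

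Our plan is to show directly that $I_\alpha$ has only constant critical points when $\alpha>\frac23$. We then minimize $I_{2/3}+\epsilon E^2$. The added term makes the existence of a minimizer immediate, and its only effect on the Euler-Lagrange equation is to increase $\alpha$.

Propositions \ref{center} and \ref{bochner} below are known, and we include their proofs. The first is from \cite{CG}. The second is the Bochner-Kodaira-H\"ormander inequality \cite{H} for quadratic differentials, in real notation. The idea of using an estimate of this kind was suggested by its role in \cite{B,Be}. Integration by parts with a trace-free tensor is also a familiar way to treat \eqref{meanfield} for $\alpha\ge1$; see \cite{DEJ}. What appears to be new is the choice of tensor and weight in Proposition \ref{rigidity}, which reaches $\alpha=\frac12$.

\vskip .1in

Adding a constant to $u$ does not change $I_\alpha(u)$, so we may work in
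\[
\calH=\Bigl\{u\in H^1(\Si^2):\ \iS e^{2u}\dw=1\Bigr\}.
\]
Differentiating \eqref{I}, we see that $u\in\calH$ is a critical point of $I_\alpha$ when
\begin{equation}\label{EL}
\alpha\Delta u+\frac{1-a\cdot x}{1-|a|^2}\,e^{2u}=1\quad\hbox{on }\Si^2,\qquad\hbox{where } a=\iS e^{2u}x\dw .
\end{equation}

\begin{proposition}\label{center}
If $\alpha\ne\frac23$ and $u\in\calH$ is a smooth solution of \eqref{EL}, then $a=0$.
\end{proposition}

\noindent{\bf Proof.} We first derive the Kazdan-Warner identity \cite{KW} for a smooth solution of $\alpha\Delta u+he^{2u}=1$, where $h$ is any smooth function. Let $\ell$ be a linear function restricted to $\Si^2$, so that $\nabla^2\ell=-\ell g$ and $\Delta\ell=-2\ell$. Then
\[
\iS\Delta u\,(\nabla\ell\cdot\nabla u)\dw=\iS\Bigl(\frac12\Delta\ell\,|\nabla u|^2-\nabla^2\ell(\nabla u,\nabla u)\Bigr)\dw=0 .
\]
Testing the equation with $\ell$ and with $\nabla\ell\cdot\nabla u$ therefore gives
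\[
\alpha\iS\nabla\ell\cdot\nabla u\dw=\iS\ell he^{2u}\dw,\qquad
\iS\nabla\ell\cdot\nabla u\dw=-\frac12\iS e^{2u}\dv(h\nabla\ell)\dw .
\]
Hence
\begin{equation}\label{KW}
\alpha\iS e^{2u}\,\nabla h\cdot\nabla\ell\dw=2(\alpha-1)\iS\ell he^{2u}\dw .
\end{equation}

Now take $\ell=a\cdot x$ and $h=(1-\ell)/(1-|a|^2)$. Since $\iS\ell e^{2u}\dw=|a|^2$ and $|\nabla\ell|^2=|a|^2-\ell^2$, we have
\[
\iS\ell(1-\ell)e^{2u}\dw=\iS|\nabla\ell|^2e^{2u}\dw .
\]
So \eqref{KW} becomes $(3\alpha-2)\iS|\nabla\ell|^2e^{2u}\dw=0$, and $a=0$. $\blacksquare$

\begin{proposition}\label{bochner}
For every smooth function $u$ and every smooth trace-free symmetric $2$-tensor $T$ on $\Si^2$,
\begin{equation}\label{weighted}
\iS e^{-2u}|\dv T|^2\dw\ \ge\ \iS e^{-2u}(2-\Delta u)|T|^2\dw .
\end{equation}
\end{proposition}

\noindent{\bf Proof.} Consider first any metric on $\Si^2$ for which $T$ is trace-free, with Gaussian curvature $K$ and area element $dA$. In an orthonormal frame, with repeated indices summed, $(\dv T)_k=\nabla_iT_{ik}$ and the Ricci identity reads
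\[
\nabla_j\nabla_iT_{jk}=\nabla_i\nabla_jT_{jk}+2KT_{ik}.
\]
Two integrations by parts give
\[
\iS|\dv T|^2dA=-\iS T_{ik}\nabla_i\nabla_jT_{jk}\,dA=\iS\bigl(\nabla_jT_{ik}\nabla_iT_{jk}+2K|T|^2\bigr)\,dA .
\]
With $p_i=\nabla_iT_{11}=-\nabla_iT_{22}$ and $q_i=\nabla_iT_{12}$, we have
\[
\nabla_jT_{ik}\nabla_iT_{jk}=(p_1-q_2)^2+(p_2+q_1)^2\ge0 .
\]
Therefore
\begin{equation}\label{plain}
\iS|\dv T|^2dA\ge\iS 2K|T|^2dA .
\end{equation}

We apply this to the metric $\hat g=e^ug$. In dimension two, the terms coming from the change of Christoffel symbols cancel in the divergence of a trace-free symmetric tensor, so $\dv_{\hat g}T=e^{-u}\dv_gT$ as $1$-forms. Thus
\begin{gather*}
|\dv_{\hat g}T|_{\hat g}^2=e^{-3u}|\dv_g T|_g^2,\qquad |T|^2_{\hat g}=e^{-2u}|T|_g^2,\\
2K_{\hat g}=e^{-u}(2-\Delta_g u),\qquad dA_{\hat g}=4\pi e^u\dw ,
\end{gather*}
and \eqref{plain} for $\hat g$ is \eqref{weighted}. $\blacksquare$

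\vskip .1in

We come to the main step.

\begin{proposition}\label{rigidity}
If $\alpha\ge\frac12$ and $u\in\calM$ is a smooth solution of \eqref{meanfield}, then $u=0$.
\end{proposition}

\noindent{\bf Proof.} Put $f=e^{2u}-1=-\alpha\Delta u$. Since $u\in\calM$, the function $f$ is orthogonal to $x_1,x_2,x_3$, which span the kernel of $\Delta+2$. So there is a smooth function $v$ with
\[
\Delta v+2v=f,
\]
and $v$ has mean zero because $f$ does. Let
\[
T=\nabla^2v-\frac12(\Delta v)g .
\]
On the unit sphere $\dv\nabla^2v=\nabla\Delta v+\nabla v$, and hence
\[
\dv T=\frac12\nabla f=e^{2u}\nabla u .
\]
The left side of \eqref{weighted} is then
\begin{equation}\label{left}
\iS e^{-2u}|\dv T|^2\dw=\frac12\iS\nabla f\cdot\nabla u\dw=\frac1{2\alpha}\iS f^2\dw .
\end{equation}
For the right side, the equation and the assumption $\alpha\ge\frac12$ give
\begin{equation}\label{curv}
e^{-2u}(2-\Delta u)=\frac1\alpha+\Bigl(2-\frac1\alpha\Bigr)e^{-2u}\ge\frac1\alpha .
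\end{equation}
Moreover $|T|^2=\langle T,\nabla^2v\rangle$, so that
\begin{equation}\label{right}
\begin{split}
\iS|T|^2\dw&=-\frac12\iS\nabla f\cdot\nabla v\dw=\frac12\iS f\,(f-2v)\dw\\
&=\frac12\iS f^2\dw+\iS\bigl(|\nabla v|^2-2v^2\bigr)\dw .
\end{split}
\end{equation}
When \eqref{left}--\eqref{right} are inserted in \eqref{weighted}, the integrals of $f^2$ cancel and we are left with
\[
\iS\bigl(|\nabla v|^2-2v^2\bigr)\dw\le0 .
\]
But $v$ has mean zero and the first positive eigenvalue of $-\Delta$ is $2$. Hence $\Delta v+2v=0$. This says that $f=0$, that is, $u=0$. $\blacksquare$

\vskip .2in

\noindent{\bf Proof of Theorem \ref{main}}
\vskip .1in

Since $I_\alpha=I_{2/3}+(\alpha-\frac23)E$, inequality \eqref{ineq} means that $I_{2/3}\ge0$. Fix $\epsilon>0$ and let
\[
J_\epsilon(u)=I_{2/3}(u)+\epsilon E(u)^2 .
\]
By \eqref{trudinger}, $J_\epsilon\ge\epsilon E^2-C(1+E)$. So $J_\epsilon$ is bounded below, and a minimizing sequence $u_k$ with mean zero is bounded in $H^1(\Si^2)$. A subsequence converges to some $u$ weakly in $H^1(\Si^2)$ and almost everywhere. By \eqref{trudinger} applied to $2u_k$, the functions $e^{2u_k}$ are bounded in $L^2$, so they converge to $e^{2u}$ in $L^1$. As $E$ is weakly lower semicontinuous, $u$ minimizes $J_\epsilon$.

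After adding a constant we have $u\in\calH$, and $u$ is a weak solution of \eqref{EL} with
\[
\alpha=\frac23+2\epsilon E(u).
\]
By \eqref{trudinger}, $e^{2u}\in L^p$ for all $p<\infty$, so $u$ is smooth by elliptic regularity. Suppose that $u$ is not constant. Then $\alpha>\frac23$, and Proposition \ref{center} gives $a=0$. Thus $u$ lies in $\calM$ and solves \eqref{meanfield}, which contradicts Proposition \ref{rigidity}. Hence $u$ is constant and $\min J_\epsilon=0$. We have shown that
\[
I_{2/3}(w)+\epsilon E(w)^2\ge0,\qquad\forall w\in H^1(\Si^2),
\]
and \eqref{ineq} follows on letting $\epsilon\to0$.

For the last assertion we use the extremal functions found in \cite{CG}. For $t>0$ let
\begin{equation}\label{test}
u_t=-\frac32\log s,\qquad s=\cosh t-x_3\sinh t .
\end{equation}
With respect to $d\omega$, the function $s$ is uniformly distributed on $[e^{-t},e^t]$, and $|\nabla s|^2=2s\cosh t-s^2-1$. Writing $L=t\coth t-1$, we find
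\begin{gather*}
\iS e^{2u_t}\dw=\cosh t,\qquad\iS e^{2u_t}x\dw=(0,0,\sinh t),\\
\iS u_t\dw=-\frac32L,\qquad E(u_t)=\frac92L .
\end{gather*}
Therefore
\begin{equation}\label{value}
I_\alpha(u_t)=\frac92\Bigl(\alpha-\frac23\Bigr)(t\coth t-1),
\end{equation}
which tends to $-\infty$ as $t\to\infty$ if $\alpha<\frac23$. $\blacksquare$

\section{Uniqueness and extremal functions}

This section is not needed for Theorem \ref{main}. We first show that the same tools prove the theorem of Gui and Moradifam.

\vskip .1in
\noindent{\bf Proof of Theorem \ref{GMthm}}
\vskip .1in

i) Identity \eqref{KW} with $h=1$ and $\ell=x_i$ shows that $u\in\calM$, since $\alpha\ne1$. Now apply Proposition \ref{rigidity}.

ii) It suffices to treat $F_{1/2}$. As in Section 2, $F_{1/2}+\epsilon E^2$ has a minimizer $u\in\calH$ on $\calM$, because the constraint is preserved when $e^{2u_k}$ converges in $L^1$. The minimum is at most $0$, while $F_{2/3}(u)=I_{2/3}(u)\ge0$. Hence $\epsilon E(u)\le\frac16$, and
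\[
\alpha:=\frac12+2\epsilon E(u)\in\Bigl[\frac12,\frac56\Bigr].
\]
The matrix $\bigl(\iS x_ix_je^{2u}\dw\bigr)$ is positive definite, so the Lagrange multiplier rule applies. It gives a linear function $\ell$ with $\alpha\Delta u+(1+\ell)e^{2u}=1$, and $u$ is smooth. By \eqref{KW} and $u\in\calM$,
\[
\alpha\iS|\nabla\ell|^2e^{2u}\dw=2(\alpha-1)\iS\ell^2e^{2u}\dw\le0 .
\]
Thus $\ell=0$, and $u=0$ by Proposition \ref{rigidity}. So $F_{1/2}+\epsilon E^2\ge0$ on $\calM$, and we let $\epsilon\to0$. $\blacksquare$

\vskip .1in

The cases of equality in \eqref{ineq}, known from \cite{B,CG}, also follow.

\begin{proposition}\label{equality}
We have $I_{2/3}(u)=0$ if and only if $u+\frac32\log(1-a\cdot x)$ is constant for some $a\in\R^3$ with $|a|<1$.
\end{proposition}

\noindent{\bf Proof.} These functions give equality by \eqref{value} and rotation invariance. Conversely, let $u\in\calH$ satisfy $I_{2/3}(u)=0$. Then $u$ is a minimizer, hence a smooth solution of \eqref{EL} with $\alpha=\frac23$. Rotate so that $a=(0,0,\tanh t)$ with $t\ge0$, and define $s$ as in \eqref{test}. The equation becomes
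\[
\frac23\Delta u+(\cosh t)\,s\,e^{2u}=1 .
\]
Since $\Delta\log s=s^{-2}-1$, the metric $\tilde g=s^{-2}g$ has curvature $1$, and the function $w=u+\frac32\log s+\frac12\log\cosh t$ satisfies
\[
\frac23\Delta_{\tilde g}w+e^{2w}=1 .
\]
As $(\Si^2,\tilde g)$ is isometric to the unit sphere, Theorem \ref{GMthm} i) gives $w=0$. $\blacksquare$

\end{document}
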